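\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem,microtype}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\setlist{topsep=4pt,itemsep=2pt,parsep=0pt}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\one}{\mathbf 1}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}
\title{A Short Solution of Leray's Problem with Low-Regularity Data
in Planar and Axisymmetric Lipschitz Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

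\begin{abstract}
We give a short proof of a recent theorem of Z.~Zhang: in a bounded
planar or axisymmetric Lipschitz domain, the steady Navier--Stokes
equations have a finite-energy solution for every $H^{1/2}$ boundary
velocity of zero total flux and every force in the dual of the
solenoidal energy space. In space the data are axisymmetric and may
have swirl. We test the momentum equation with the velocity multiplied
by a truncation of the total head, after making the head locally
constant near the boundary and the axis. No boundary integral of the
viscous solutions appears, so only interior estimates are needed. The
argument treats rough forces directly and does not distinguish where
the head attains its maximum. It also bounds all solutions in the
symmetry class uniformly on bounded sets of data.
\end{abstract}

\section{Introduction and main results}\label{sec:intro}

\subsection{The flux problem and the class of domains}

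Let $\Omega\subset\R^n$, $n=2$ or $3$, be a bounded connected Lipschitz
domain. Steady flows of viscosity $\nu>0$, driven by a force $F$ and a
boundary velocity $a$, are described by
\[
 -\nu\Delta u+(u\cdot\nabla)u+\nabla P=F,\quad \dv u=0
 \quad\text{in }\Omega,\qquad \Tr u=a .
\]
We assume that $\R^n\setminus\overline\Omega$ consists of a connected
exterior $O_0$ and connected holes $O_1,\dots,O_N$. These sets have
pairwise disjoint closures, and $\Gamma_j=\partial O_j$ are the
components of $\partial\Omega$. With $n_\Omega$ the outer normal of
$\Omega$, the divergence theorem forces
\begin{equation}\label{eq:flux}
 \sum_{j=0}^N\F_j(a)=0,\qquad
 \F_j(a):=\int_{\Gamma_j}a\cdot n_\Omega\,dS .
\end{equation}
Leray \cite{Leray} obtained solutions when every $\F_j(a)$ vanishes.
The problem named after him asks whether \eqref{eq:flux} is enough.

\subsection{Earlier results and the scope of this paper}

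Korobkov, Pileckas and Russo \cite{KPR2015} answered the question for
planar and axisymmetric domains of class $C^2$, with $a\in H^{3/2}$ and
$F\in H^1$. Their proof rests on a Bernoulli law for Sobolev solutions
of the Euler equations \cite{KPR2013,KPRaxis}, the Sobolev Morse--Sard
theorem \cite{BKK}, and the Kronrod tree of the stream function.

Korobkov, Lyu and Weng \cite{KLW} treated helical flows without the
Bernoulli law. They still use $H^2$ regularity up to the boundary, the
Sobolev Morse--Sard theorem, and separate arguments for an interior and
a boundary maximum of the head. Their setting is also free of the
singularities that axisymmetric fields can have at the axis. The
monograph \cite{KPRbook}, as reported in \cite[Section~1.2]{Zhang},
simplifies the planar proof, keeps the earlier method for axisymmetric
flows, and assumes $C^2$ boundaries, $a\in H^{3/2}$ and $F\in L^2$.

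Zhang \cite{Zhang} reached Lipschitz boundaries, $H^{1/2}$ traces and
energy-dual forces; this is Theorem~\ref{thm:main} below. That proof
keeps the Euler geometry of \cite{KPR2015}. It adds pressure estimates
on boundary collars, based on the non-tangential Stokes theory of
\cite{MW}, and a second contradiction argument, with a nonlinear
correction, to pass from regular forces to rough ones.

We prove the full theorem without invoking any result of these works.
The outside facts we use are textbook material and are listed in
Section~\ref{sec:tools}.

\subsection{The main theorem and an a priori bound}

Write $H=H_0^1(\Omega;\R^n)$, $H^{-1}=H'$, and
$V=\{\eta\in H:\dv\eta=0\}$, with the norm $\|\nabla\eta\|_2$. Let
$L^2_0(\Omega)$ denote the $L^2$ functions of mean zero, and
$(\cdot,\cdot)$ the inner product of $L^2(\Omega)$.

If $n=3$, we assume that $\Omega$ is invariant under rotations about
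the $x_3$-axis. Let $\mathcal G$ be the group of these rotations, or
the larger group that also contains the reflections in planes through
the axis. It acts on fields by $Q_*\varphi(x)=Q\varphi(Q^{-1}x)$. A
rotation-invariant field is called \emph{axisymmetric}, and it is
invariant under the larger group exactly when it has no swirl. If
$n=2$, the group $\mathcal G$ is trivial and the word ``axisymmetric''
imposes no condition.

\begin{theorem}[Existence for energy-class data]\label{thm:main}
Let $\nu>0$, let $a\in H^{1/2}(\partial\Omega;\R^n)$ satisfy
\eqref{eq:flux}, and let $f\in V'$. Suppose that $Q_*a=a$ and
$\langle f,Q_*\eta\rangle=\langle f,\eta\rangle$ for all
$Q\in\mathcal G$ and $\eta\in V$. Then there is a
$\mathcal G$-invariant $u\in H^1(\Omega;\R^n)$ with $\dv u=0$,
$\Tr u=a$ and
\begin{equation}\label{eq:weak}
 \nu(\nabla u,\nabla\eta)-(u\otimes u,\nabla\eta)=\langle f,\eta\rangle
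 \qquad(\eta\in V).
\end{equation}
For this $u$ and each $F\in H^{-1}$ with $F|_V=f$, exactly one
$P_F\in L_0^2(\Omega)$ satisfies
\begin{equation}\label{eq:full}
 \nu(\nabla u,\nabla\varphi)-(u\otimes u,\nabla\varphi)
 -(P_F,\dv\varphi)=\langle F,\varphi\rangle\qquad(\varphi\in H).
\end{equation}
\end{theorem}

The substance of the proof is the following estimate, in which the
boundary velocity and the force are both carried by one field $A$.

\begin{theorem}[A priori bound]\label{thm:bound}
For every $R>0$ there is $C(\Omega,R)<\infty$ with the following
property. Let $A\in H^1(\Omega;\R^n)$ and $w\in V$ be axisymmetric, with
$\dv A=0$, $\|A\|_{H^1}\le R$ and
\begin{equation}\label{eq:reduced}
 (\nabla w,\nabla\eta)=\bigl((A+w)\otimes(A+w),\nabla\eta\bigr)
 \qquad(\eta\in V).
\end{equation}
Then $\|\nabla w\|_2\le C(\Omega,R)$.
\end{theorem}

\subsection{Proof strategy and organization}

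An unbounded sequence of solutions yields, after normalization,
velocities $v_k$ and heads $\Phi_k$. Their limit is an Euler flow whose
head $\Phi$ takes a constant value $p_j$ on each $O_j$, and these values
are not all equal (Section~\ref{sec:continuation}). We then use three
steps.
\begin{enumerate}
\item If $\zeta$ is locally constant near the boundary and the axis, and
$\nabla\zeta$ equals $\nabla\Phi_k$ or $0$ at almost every point, then
testing with $\zeta v_k$ gives an identity for $\|\nabla\zeta\|_2^2$
(Section~\ref{sec:energy}).
\item There are functions of this kind that approximate $\Phi$
(Section~\ref{sec:flatten}).
\item Truncating them between $M-\varepsilon$ and $M=\max_jp_j$ shows
that the indicator of $\{\Phi\ge M\}$ lies in $H^1_\loc(\R^n)$. It is
therefore constant, and all the $p_j$ coincide
(Section~\ref{sec:contradiction}).
\end{enumerate}

Several ideas come from earlier work. The contradiction scheme is
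Leray's. The constancy of the Euler pressure on each $\Gamma_j$ is due
to Kapitanskii and Pileckas \cite{KP} and to Amick \cite{Amick}. From
Korobkov, Pileckas and Russo we take the uniform convergence of the
heads on almost every closed curve, and the central idea of bounding
the Dirichlet integral of the head over a layer of levels by the square
of its thickness \cite{KPR2013,KPR2015}. Lemma~\ref{lem:level} is a
variant of an observation in \cite{KPRaxis}, obtained there through
Hardy spaces. Testing with functions of the head is familiar from
regularity theory \cite{FR}, and the last step is in the spirit of
De~Giorgi. What we add is the flattening of the head and its use in the
momentum equation. These replace the boundary estimates, the level-set
topology, the case distinctions and the approximation of the force.

\section{Continuation and the Euler limit}\label{sec:continuation}

\subsection{Conventions and standard tools}\label{sec:tools}

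Elements of $H$ are extended by zero. A planar field is regarded as a
spatial field $(y_1,y_2,0)$ independent of $x_3$, so that $\curl$ and
$\times$ make sense in both dimensions. In space, $(r,\theta,z)$ are
cylindrical coordinates. We put
\[
\begin{array}{llll}
 n=2:&\Omega^*=\Omega,&\Pi=\R^2,&\xi=e_3,\\[2pt]
 n=3:&\Omega^*=\Omega\cap\{r>0\},\quad
     &\Pi=\{\theta=0,\ r>0\},\quad&\xi=e_3\times x=re_\theta .
\end{array}
\]
On compact subsets of $\Omega^*$, the Sobolev norms of an axisymmetric
field are equivalent to the two-dimensional norms of its cylindrical
components on $\Pi$.

Besides the Sobolev and Rellich embeddings, the coarea formula and the
Leray--Schauder theorem, we use the following facts.
\begin{enumerate}[label=(S\arabic*)]
\item\label{S:div} A datum $a\in H^{1/2}$ satisfying \eqref{eq:flux}
has a solenoidal extension with $H^1$ norm at most $C\|a\|_{H^{1/2}}$.
Solenoidal fields in $C_c^\infty(\Omega)$ are dense in $V$. If
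$\ell\in H^{-1}$ vanishes on $V$, then $\ell(\varphi)=(P,\dv\varphi)$
for a unique $P\in L^2_0$, and $\|P\|_2\le C\|\ell\|_{H^{-1}}$
\cite[Chapter~III]{Galdi}.
\item\label{S:hardy} With $d=\dist(\cdot,\R^n\setminus\Omega)$, one has
$\|\varphi/d\|_{L^2(\Omega)}\le C\|\nabla\varphi\|_2$ for $\varphi\in H$
\cite[Section~1.4.4]{Grisvard}.
\item\label{S:cz} Let $1<q<\infty$. The Helmholtz projection is bounded
on $L^q(\R^n)$. If $\Delta\phi=\dv Y$ with $Y\in L^q_\loc$, then
$\phi\in W^{1,q}_\loc$; if $\Delta\phi=Y\in L^q_\loc$, then
$\phi\in W^{2,q}_\loc$. These local norms are controlled by
$\|Y\|_{L^q}+\|\phi\|_{L^1}$ on a larger set. This is the
Calder\'on--Zygmund inequality \cite[Chapter~9]{GT}.
\item\label{S:chain} If $\phi\in W^{1,1}_\loc$ and $B\subset\R$ is a
Borel null set, then $\nabla\phi=0$ a.e.\ on $\phi^{-1}(B)$. If $g$ is
Lipschitz and piecewise $C^1$, then $\nabla g(\phi)=g'(\phi)\nabla\phi$
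a.e.\ \cite[Chapter~6]{LL}.
\item\label{S:slice} On a planar open set, let $\psi$ be smooth and
$\phi\in W^{1,1}_\loc$. Almost every $s$ is a regular value of $\psi$
such that the trace of $\phi$ on the curve $\{\psi=s\}$ is locally
absolutely continuous, with derivative
$\partial_\tau\phi=\tau\cdot\nabla\phi$ along the unit tangent $\tau$.
This is Sard's theorem together with absolute continuity on lines, in
charts that have $\psi$ as a coordinate.
\end{enumerate}

We also record three elementary observations. First, suppose that
$X\in L^q(\R^n)$ vanishes outside $\Omega$ and that $\curl X=0$ in
$\R^n$. Then $X=\nabla\sigma$ for a unique $\sigma\in W^{1,q}(\R^n)$
vanishing on $O_0$. We call $\sigma$ the \emph{potential} of $X$. It is
constant on every $O_j$, it is axisymmetric if $X$ is, and
$\|\sigma\|_{W^{1,q}}\le C\|X\|_q$ by Poincar\'e's inequality. Second,
mollification gives
\begin{equation}\label{eq:jacobian}
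 \curl(\alpha\nabla\beta)=\nabla\alpha\times\nabla\beta
 \qquad(\alpha\in W^{1,q'}_\loc,\ \beta\in W^{1,q}_\loc,\ 1/q+1/q'=1).
\end{equation}
Third, if $A\in H^1(\Omega)$ is solenoidal and
$\sigma\in W^{1,3/2}_\loc(\R^n)$ equals a constant $c_j$ on each $O_j$,
then Gauss--Green gives
\begin{equation}\label{eq:green}
 \int_\Omega A\cdot\nabla\sigma=\sum_{j=0}^Nc_j\F_j(A).
\end{equation}

\subsection{The Stokes lift and the compact map}\label{sec:map}

Take data as in Theorem~\ref{thm:main}. By \ref{S:div} and the Riesz
theorem, there is a unique solenoidal $U\in H^1$ with $\Tr U=a$ and
$\nu(\nabla U,\nabla\eta)=\langle f,\eta\rangle$ for all $\eta\in V$. It
satisfies $\|U\|_{H^1}\le C(\|a\|_{H^{1/2}}+\nu^{-1}\|f\|_{V'})$, and it
is $\mathcal G$-invariant by uniqueness. Define $T:V\to V$ by
\[
 \nu(\nabla T(w),\nabla\eta)=\bigl((U+w)\otimes(U+w),\nabla\eta\bigr)
 \qquad(\eta\in V).
\]
Then $u=U+w$ satisfies \eqref{eq:weak} exactly when $w=T(w)$. The
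inequality
\[
 \nu\|\nabla(T(w_1)-T(w_2))\|_2
 \le(\|U+w_1\|_4+\|U+w_2\|_4)\|w_1-w_2\|_4
\]
shows that $T$ is continuous and compact. It commutes with
$\mathcal G$, so it preserves the closed subspace $V^{\mathcal G}$ of
invariant fields. Finally,
\begin{equation}\label{eq:scaling}
 w=\lambda T(w)\quad\Longrightarrow\quad
 \text{the pair }(\lambda U/\nu,\ \lambda w/\nu)
 \text{ solves \eqref{eq:reduced}}.
\end{equation}
When $\lambda$ is small this bounds only $\lambda w$. That will suffice,
because $w=\lambda T(w)$ is controlled by $\lambda w$; see
Section~\ref{sec:existence}.

\subsection{The normalized sequence and its limit}

Suppose from now on that Theorem~\ref{thm:bound} is false. Then there
are axisymmetric solutions $(A_k,w_k)$ of \eqref{eq:reduced} with
$\|A_k\|_{H^1}\le R$ and $\mu_k:=\|\nabla w_k\|_2^{-1}\to0$. Put
\[
 v_k=\mu_kw_k,\qquad \omega_k=\curl v_k,\qquad
 E_k=A_k\times\omega_k+v_k\times\curl A_k .
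\]
Since $(\nabla v_k,\nabla\varphi)=(\omega_k,\curl\varphi)$ for
$\varphi\in H$, we have $\|\omega_k\|_2=1$. After extraction,
$A_k\to A$ and $v_k\to v$ weakly in $H^1$ and strongly in $L^4$. With
$\omega=\curl v$, it follows that
\begin{equation}\label{eq:trilinear}
 y_k\to y\text{ in }L^4(\Omega)\quad\Longrightarrow\quad
 \int_\Omega y_k\cdot(v_k\times\omega_k)\to
 \int_\Omega y\cdot(v\times\omega).
\end{equation}

Let $h_k$ be the Helmholtz projection in $\R^n$ of
$A_k\times\curl A_k$, extended by zero. It is axisymmetric, solenoidal
in $\R^n$, and differs from $A_k\times\curl A_k$ by a gradient. For
solenoidal $y\in H^1$ and $\eta\in V$ one has
$(y\otimes y,\nabla\eta)=\int_\Omega(y\times\curl y)\cdot\eta$.
Multiplying \eqref{eq:reduced} by $\mu_k^2$ therefore gives
\begin{equation}\label{eq:normalized}
 \mu_k(\omega_k,\curl\eta)=\int_\Omega Y_k\cdot\eta\quad(\eta\in V),
 \qquad Y_k:=v_k\times\omega_k+\mu_kE_k+\mu_k^2h_k .
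\end{equation}
By $H^1\subset L^6$ and \ref{S:cz}, the sequences $v_k\times\omega_k$,
$E_k$ and $h_k$ are bounded in $L^{3/2}$.

\begin{lemma}[The Euler head]\label{lem:euler}
The field $v\times\omega$ has an axisymmetric potential
$\Phi\in W^{1,3/2}(\R^n)$. The constants $p_j=\Phi|_{O_j}$ are not all
equal.
\end{lemma}

\begin{proof}
By \eqref{eq:normalized} and \eqref{eq:trilinear}, the field
$X=v\times\omega\in L^{3/2}$ annihilates $V$. Hence $\curl X=0$ in
$\Omega$. By \ref{S:hardy}, $|X|/d\in L^1(\Omega)$. The cutoffs
$\alpha_\delta=\min\{1,(d/\delta-1)_+\}$ have compact support in
$\Omega$, and
\[
 \|\curl(\alpha_\delta X)\|_{L^1(\R^n)}
 =\|\nabla\alpha_\delta\times X\|_{L^1}
 \le2\int_{\{0<d<2\delta\}}\frac{|X|}{d}\longrightarrow0
 \qquad(\delta\downarrow0).
\]
Thus $\curl X=0$ in $\R^n$, and $X$ has a potential $\Phi$. Now take
$\eta=v_k$ in \eqref{eq:normalized} and divide by $\mu_k$:
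\[
 1=-\int_\Omega A_k\cdot(v_k\times\omega_k)+\mu_k\int_\Omega h_k\cdot v_k .
\]
By \eqref{eq:trilinear} and \eqref{eq:green}, the limit is
$1=-\sum_jp_j\F_j(A)$. Since $p_0=0$, some $p_j$ differs from $p_0$.
\end{proof}

\subsection{The viscous heads and their interior estimates}

By \ref{S:div} and \eqref{eq:normalized}, there is a unique
$\Phi_k\in L^2(\Omega)$ with $\int_\Omega\Phi_k=\int_\Omega\Phi$ and
\begin{equation}\label{eq:momentum}
 \mu_k(\omega_k,\curl\varphi)-(\Phi_k,\dv\varphi)
 =\int_\Omega Y_k\cdot\varphi\qquad(\varphi\in H).
\end{equation}
It is axisymmetric by uniqueness, and it plays the role of the total
head.

\begin{lemma}[Interior estimates]\label{lem:interior}
\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\Phi_k\rightharpoonup\Phi$ in $W^{1,3/2}_\loc(\Omega)$.
\item $\mu_kE_k\to0$ in $L^2_\loc(\Omega^*)$. For each $k$,
$v_k\in L^\infty_\loc(\Omega^*)$ and $\Phi_k\in H^1_\loc(\Omega^*)$.
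\end{enumerate}
\end{lemma}

\begin{proof}
Since $L^{3/2}\subset H^{-1}$, the sequence $\Phi_k$ is bounded in
$L^2(\Omega)$ by \ref{S:div}. Equation \eqref{eq:momentum} and its
divergence read
\begin{equation}\label{eq:poisson}
 -\Delta(\mu_kv_k)=Y_k-\nabla\Phi_k,\qquad
 \Delta\Phi_k=\dv(v_k\times\omega_k+\mu_kE_k).
\end{equation}
By \ref{S:cz} and the second equation, $\Phi_k$ is bounded in
$W^{1,3/2}_\loc(\Omega)$. Every weak limit has gradient $v\times\omega$
and the same mean as $\Phi$. This proves (a).

The first equation now bounds $\mu_kv_k$ in $W^{2,3/2}_\loc(\Omega)$,
while $\mu_kv_k\to0$ in $H^1$. In two variables $W^{2,3/2}$ embeds
compactly into $W^{1,4}$, and $W^{1,4}\subset L^\infty$. Hence
$\mu_kv_k\to0$ in $W^{1,4}_\loc(\Omega^*)$ and in
$L^\infty_\loc(\Omega^*)$. For compact $K\subset\Omega^*$,
\[
 \|\mu_kE_k\|_{L^2(K)}\le\|A_k\|_4\|\mu_k\omega_k\|_{L^4(K)}
 +\|\mu_kv_k\|_{L^\infty(K)}\|\curl A_k\|_2\longrightarrow0 .
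\]
For fixed $k$ we also have $v_k\times\omega_k\in L^2_\loc(\Omega^*)$. So
\ref{S:cz} and \eqref{eq:poisson} give $\Phi_k\in H^1_\loc(\Omega^*)$.
\end{proof}

\section{A localized energy identity}\label{sec:energy}

Let $K\subset\Omega^*$ be compact. A function
$\zeta\in W^{1,1}_\loc(\R^n)$ is called \emph{$(k,K)$-adapted} if
\[
 \nabla\zeta=\one_S\nabla\Phi_k\quad\text{a.e.\ in }\R^n
 \qquad\text{for some measurable }S\subset K .
\]
Such a function is locally constant outside $K$, and
$\nabla\zeta\in L^2(\R^n)$ by Lemma~\ref{lem:interior}. By
\ref{S:chain}, $\chi(\zeta)$ is again $(k,K)$-adapted whenever $\chi$ is
continuous and piecewise linear with slopes $0$ and $1$.

\begin{lemma}[Energy identity with an adapted weight]\label{lem:energy}
Every bounded $(k,K)$-adapted function $\zeta$ satisfies
\begin{equation}\label{eq:energy}
 \int_\Omega\bigl(|\nabla\zeta|^2+\zeta|\omega_k|^2\bigr)
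 =-\int_\Omega\zeta A_k\cdot(v_k\times\omega_k)
 +\mu_k\int_KE_k\cdot\nabla\zeta+\mu_k\int_\Omega\zeta\,h_k\cdot v_k .
\end{equation}
\end{lemma}

\begin{proof}
The field $v_k$ is bounded on $K$, and $\zeta$ is locally constant near
$\partial\Omega$. Hence $\zeta v_k\in H$, with
$\dv(\zeta v_k)=v_k\cdot\nabla\zeta$ and
$\curl(\zeta v_k)=\zeta\omega_k+\nabla\zeta\times v_k$. Testing
\eqref{eq:momentum} with it gives
\begin{equation}\label{eq:test1}
\begin{split}
 &\mu_k\int_\Omega\zeta|\omega_k|^2
 +\mu_k\int_K\nabla\zeta\cdot(v_k\times\omega_k)
 -\int_K\Phi_k\,v_k\cdot\nabla\zeta\\
 &\qquad=-\mu_k\int_\Omega\zeta A_k\cdot(v_k\times\omega_k)
 +\mu_k^2\int_\Omega\zeta\,h_k\cdot v_k .
\end{split}
\end{equation}

The third integral vanishes. Indeed, the field
$\Phi_k\nabla\zeta\in L^{3/2}$ is supported in $K$, and its curl is
$\nabla\Phi_k\times\nabla\zeta=0$ by \eqref{eq:jacobian}. It is thus a
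gradient in $\R^n$, and it is orthogonal to $v_k\in V$.

To compute the second integral, test \eqref{eq:momentum} with
$\nabla\zeta^\delta\in C_c^\infty(\Omega^*)$, where $\zeta^\delta$ is a
mollification of $\zeta$. The viscous term drops out. So does the term
with $h_k$, because $h_k$ is solenoidal in $\R^n$ and $\zeta^\delta$ is
constant near infinity. The remaining fields $\nabla\Phi_k$,
$v_k\times\omega_k$ and $E_k$ are square integrable near $K$, so
$\delta\downarrow0$ yields
\[
 \int_K\nabla\zeta\cdot(v_k\times\omega_k)
 =\int_K\nabla\zeta\cdot\nabla\Phi_k-\mu_k\int_KE_k\cdot\nabla\zeta .
\]
Here $\nabla\zeta\cdot\nabla\Phi_k=|\nabla\zeta|^2$. Insert this into
\eqref{eq:test1} and divide by $\mu_k$.
\end{proof}

\section{Flattening the head near the boundary and the axis}
\label{sec:flatten}

\subsection{Stream functions}

Let $y\in V$ be axisymmetric. Then
$(\xi\cdot\nabla)y=(y\cdot\nabla)\xi$ and $\dv y=\dv\xi=0$, so
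$\curl(\xi\times y)=0$ in $\R^n$. The potential $\psi_y$ of
$\xi\times y$ is the \emph{stream function} of $y$. It is axisymmetric
and linear in $y$. By $W^{1,4}\subset C^0$, it is continuous and
\begin{equation}\label{eq:psi}
 \|\psi_y\|_\infty\le C\|y\|_4 .
\end{equation}
We have $\xi\cdot\nabla\Phi=0$ by symmetry, and $v\cdot\nabla\Phi=0$
because $\nabla\Phi=v\times\omega$. Therefore
\begin{equation}\label{eq:bernoulli}
 \nabla\psi_y\times\nabla\Phi=(\xi\times y)\times\nabla\Phi
 =\bigl((v-y)\cdot\nabla\Phi\bigr)\,\xi .
\end{equation}

\begin{lemma}[The head on a level set of the stream function]
\label{lem:level}
For every $c\in\R$, $\nabla\Phi=0$ a.e.\ on $Z=\{\psi_v=c\}$.
\end{lemma}

\begin{proof}
By \ref{S:chain}, $\nabla\psi_v=0$ a.e.\ on $Z$. If $n=2$, this says
that $v=0$ there, and hence $\nabla\Phi=v\times\omega=0$.

Let $n=3$ and put $\Lambda=\frac12(rv_\theta)^2\in W^{1,3/2}(\R^3)$. We
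have
\[
 \nabla\psi_v=rv_ze_r-rv_re_z,\qquad
 \omega_r=-\partial_zv_\theta,\qquad
 \omega_z=r^{-1}\partial_r(rv_\theta).
\]
The $r$- and $z$-components of $\nabla\Phi=v\times\omega$ then give
\begin{equation}\label{eq:swirl}
 r^2\nabla\Phi=\nabla\Lambda-r\omega_\theta\nabla\psi_v .
\end{equation}
By \eqref{eq:bernoulli} and \eqref{eq:swirl},
$\nabla\psi_v\times\nabla\Phi=\nabla\psi_v\times\nabla\Lambda=0$. Put
$\beta_m=(1-m|\psi_v-c|)_+\in W^{1,3}_\loc$. By \eqref{eq:jacobian}, the
fields $\beta_m\nabla\Phi$ and $\beta_m\nabla\Lambda$ are curl-free in
$\R^3$. So are their limits as $m\to\infty$, which by \eqref{eq:swirl}
are
\[
 X:=\one_Z\nabla\Phi\qquad\text{and}\qquad\one_Z\nabla\Lambda=r^2X .
\]
Thus $0=\curl(r^2X)=2re_r\times X$, and in particular $X_z=0$. The
potential of $X$ is independent of $z$ and has compact support. It
vanishes, and so does $X$.
\end{proof}

\subsection{Approximation of the Euler head by adapted functions}

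\begin{lemma}[Flattening]\label{lem:flatten}
For every $\kappa>0$ there is a compact set $K\subset\Omega^*$ such
that, for infinitely many $k$, some $(k,K)$-adapted function $\sigma_k$
satisfies $\|\sigma_k-\Phi\|_{L^{3/2}(\R^n)}<\kappa$.
\end{lemma}

\begin{proof}
Let $\delta>0$ be small; the constants $C$ below do not depend on it.
By \ref{S:div} and averaging over rotations, there is an axisymmetric
solenoidal $y\in C_c^\infty(\Omega)$ with $\|y-v\|_4\le\delta^2$. Let
$c_j$ be the value of the smooth function $\psi_y$ on $O_j$, and put
\[
 \rho_y=\min_{0\le j\le N}|\psi_y-c_j| .
\]
Define $\rho_v$ from $\psi_v$ in the same way. Then
$\|\rho_y-\rho_v\|_\infty\le C\delta^2$ by \eqref{eq:psi}.

The function $\rho_y$ vanishes outside $\Omega$. In space it also
vanishes on the axis, since $\nabla\psi_y=\xi\times y=0$ there and the
axis meets $O_0$. Hence $K_s=\{\rho_y\ge s\}$ is a compact subset of
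$\Omega^*$ for each $s>0$. For almost every $s$, all the numbers
$c_j\pm s$ are regular values of $\psi_y|_\Pi$, and $2s\ne|c_i-c_j|$ for
all $i,j$. For such $s$, the planar region $K_s\cap\Pi$ is bounded by
$\gamma_s=\{\rho_y=s\}\cap\Pi$, a finite union of smooth closed level
curves of $\psi_y$.

\emph{Step 1: choice of the curves.}
We have $|\nabla\rho_y|=|\nabla\psi_y|$ a.e. The coarea formula,
\ref{S:slice} and \eqref{eq:bernoulli} give
\begin{equation}\label{eq:variation}
 \int_\delta^{2\delta}\!\int_{\gamma_s}|\partial_\tau\Phi|\,d\ell\,ds
 \le\int_\Pi|\nabla\psi_y\times\nabla\Phi|
 \le\int_\Omega|v-y|\,|\nabla\Phi|\,dx\le C\delta^2 .
\end{equation}
In space, the factor $|\xi|=r$ is the weight of the volume element.

Next, Lemma~\ref{lem:interior}(a) and the two-dimensional Rellich
theorem show that $\Phi_k-\Phi\to0$ in $L^3(K_\delta\cap\Pi)$, with
gradients bounded in $L^{3/2}$. By H\"older's inequality,
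$(\Phi_k-\Phi)^2$ and its gradient tend to zero in
$L^1(K_\delta\cap\Pi)$. The coarea formula and Fatou's lemma yield
\[
 \liminf_{k\to\infty}\|(\Phi_k-\Phi)^2\|_{W^{1,1}(\gamma_s)}=0
 \qquad\text{for a.e.\ }s\in(\delta,2\delta).
\]
Together with \eqref{eq:variation}, this lets us fix
$s\in(\delta,2\delta)$ and a subsequence such that, with $K=K_s$ and
$\gamma=\gamma_s$, the traces of $\Phi$ and $\Phi_k$ on $\gamma$ are
absolutely continuous and
\[
 \int_\gamma|\partial_\tau\Phi|\,d\ell\le C\delta,\qquad
 \Phi_k\to\Phi\quad\text{uniformly on }\gamma .
\]
The set $\Phi(\gamma)$ is a finite union of compact intervals of total
length at most $C\delta$. Enclose it in a finite union $I$ of open
intervals with $|I|\le C\delta$, enlarging $C$. Then
$\Phi_k(\gamma)\subset I$ for all large $k$ in the subsequence, and we
keep only these $k$.

\emph{Step 2: the adapted functions.}
Put $g(t)=\int_0^t\one_{\R\setminus I}$. If $\phi$ is $g(\Phi_k)$ or
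$g(\Phi)$, then $\phi$ is constant on each closed curve of $\gamma$.
Orient $\gamma$ as the boundary of $K\cap\Pi$, and let $\nabla^\perp$ be
the rotated gradient in $\Pi$. For every $\beta\in C_c^\infty(\Pi)$,
\[
 \int_{K\cap\Pi}\nabla\phi\cdot\nabla^\perp\beta
 =\pm\int_\gamma\phi\,\partial_\tau\beta\,d\ell=0 .
\]
Thus $\one_K\nabla\phi$ is curl-free in $\Pi$. In space this field is
axisymmetric, has no azimuthal component and vanishes near the axis, so
it is curl-free in $\R^3$. We may therefore define potentials
$\sigma_k$ and $\sigma$ by
\[
 \nabla\sigma_k=\one_K\nabla g(\Phi_k)
 =\one_{K\cap\{\Phi_k\notin I\}}\nabla\Phi_k,\qquad
 \nabla\sigma=\one_K\nabla g(\Phi)=\one_{K\cap\{\Phi\notin I\}}\nabla\Phi .
\]
Each $\sigma_k$ is $(k,K)$-adapted. By Lemma~\ref{lem:interior}(a), the
sequence $g(\Phi_k)$ is bounded in $W^{1,3/2}_\loc(\Omega)$ and tends to
$g(\Phi)$ in $L^{3/2}_\loc(\Omega)$. Hence
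$\nabla\sigma_k\rightharpoonup\nabla\sigma$ in $L^{3/2}(\R^n)$, and
$\sigma_k\to\sigma$ in $L^{3/2}(\R^n)$ by Rellich's theorem.

\emph{Step 3: the error.}
For small $\delta$, the complement of $K$ lies in $\{\rho_v<3\delta\}$.
Since $\Phi-\sigma$ is the potential of $\nabla\Phi-\nabla\sigma$,
\[
 \|\Phi-\sigma\|_{3/2}^{3/2}
 \le C\int_{\{\rho_v<3\delta\}}|\nabla\Phi|^{3/2}
 +C\int_{\{\Phi\in I\}}|\nabla\Phi|^{3/2}.
\]
As $\delta\downarrow0$, the first integral tends to the integral over
$\{\rho_v=0\}$. That set is a finite union of level sets of $\psi_v$, so
the limit is zero by Lemma~\ref{lem:level}. The second integral also
tends to zero. Indeed, $|I|\le C\delta$, and the finite measure
$B\mapsto\int_{\{\Phi\in B\}}|\nabla\Phi|^{3/2}$ on $\R$ is absolutely
continuous by \ref{S:chain}. It remains to choose $\delta$ so small
that $\|\Phi-\sigma\|_{3/2}<\kappa$.
\end{proof}

\section{The contradiction and the existence theorem}
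\label{sec:contradiction}

\subsection{Truncation below the largest boundary value}

\begin{proof}[Proof of Theorem~\ref{thm:bound}]
Apply Lemma~\ref{lem:flatten} with $\kappa=1/m$, $m=1,2,\dots$. For each
$m$, choose one of the indices it provides, larger than the preceding
choice and so large that $\|\mu_kE_k\|_{L^2(K)}<1/m$. This is possible
by Lemma~\ref{lem:interior}(b). After relabelling, we have compact sets
$K^k\subset\Omega^*$ and $(k,K^k)$-adapted functions $\sigma_k$ with
\[
 \sigma_k\to\Phi\quad\text{in }L^{3/2}(\R^n),\qquad
 \|\mu_kE_k\|_{L^2(K^k)}\to0 .
\]
Let $M=\max_jp_j$. For $\varepsilon>0$ put
\[
 \chi_\varepsilon(t)=\min\{(t-M+\varepsilon)_+,\varepsilon\},\qquad
 G_\varepsilon(t)=\int_{-\infty}^t\chi_\varepsilon .
\]
Since $p_j\le M$, we have $0\le G_\varepsilon(p_j)\le\varepsilon^2/2$.

The functions $\zeta_k=\chi_\varepsilon(\sigma_k)$ are adapted and take
values in $[0,\varepsilon]$. In \eqref{eq:energy}, discard the
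nonnegative term $\zeta_k|\omega_k|^2$ and apply Young's inequality to
the term with $E_k$:
\[
 \tfrac12\|\nabla\zeta_k\|_2^2
 \le-\int_\Omega\zeta_kA_k\cdot(v_k\times\omega_k)
 +\tfrac12\|\mu_kE_k\|_{L^2(K^k)}^2
 +\varepsilon\mu_k\|h_k\|_{3/2}\|v_k\|_3 .
\]
The last two terms tend to zero. The $\zeta_k$ are uniformly bounded
and converge in measure to $\chi_\varepsilon(\Phi)$, so
$\zeta_kA_k\to\chi_\varepsilon(\Phi)A$ in $L^4(\Omega)$. By weak lower
semicontinuity, \eqref{eq:trilinear} and \eqref{eq:green},
\begin{equation}\label{eq:key}
\begin{split}
 \tfrac12\|\nabla\chi_\varepsilon(\Phi)\|_{L^2(\R^n)}^2
 &\le-\int_\Omega A\cdot\nabla G_\varepsilon(\Phi)\\
 &=-\sum_jG_\varepsilon(p_j)\F_j(A)
 \le\frac{\varepsilon^2}2\sum_j|\F_j(A)| .
\end{split}
\end{equation}

Thus the gradients of $\varepsilon^{-1}\chi_\varepsilon(\Phi)$ are
bounded in $L^2(\R^n)$. As $\varepsilon\downarrow0$, these functions
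converge boundedly and pointwise to $\one_{\{\Phi\ge M\}}$, which
therefore belongs to $H^1_\loc(\R^n)$. It takes at most two values, so
its gradient vanishes by \ref{S:chain}, and it is constant. The constant
is $1$, because $\Phi=M$ on some $O_j$. Hence $p_j=M$ for every $j$,
contrary to Lemma~\ref{lem:euler}.
\end{proof}

\subsection{Existence of the velocity and the pressure}
\label{sec:existence}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $U$ and $T$ be as in Section~\ref{sec:map}. Suppose that
$w\in V^{\mathcal G}$ satisfies $w=\lambda T(w)$ with
$0\le\lambda\le1$. By \eqref{eq:scaling} and Theorem~\ref{thm:bound},
\[
 \lambda\|\nabla w\|_2\le C_1:=\nu\,C(\Omega,1+\|U\|_{H^1}/\nu).
\]
Test the equation $w=\lambda T(w)$ with $w$. The term
$(w\otimes(U+w),\nabla w)$ vanishes, where
$(y\otimes y')_{ij}=y_iy'_j$ and $(\nabla w)_{ij}=\partial_jw_i$. Hence
\[
 \nu\|\nabla w\|_2^2=\lambda\bigl(U\otimes(U+w),\nabla w\bigr)
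 \le\|U\|_4\bigl(\|U\|_4+CC_1\bigr)\|\nabla w\|_2 .
\]
So $\|\nabla w\|_2$ is bounded independently of $w$ and $\lambda$. The
Leray--Schauder theorem \cite[Theorem~11.3]{GT} states that a continuous
compact map of a Banach space with this property has a fixed point. Thus
$w=T(w)$ for some $w\in V^{\mathcal G}$. The field $u=U+w$ is
solenoidal and $\mathcal G$-invariant, has trace $a$, and satisfies
\eqref{eq:weak} for all $\eta\in V$.

If $F\in H^{-1}$ extends $f$, the functional
$\varphi\mapsto\nu(\nabla u,\nabla\varphi)-(u\otimes u,\nabla\varphi)
-\langle F,\varphi\rangle$ is bounded on $H$ and vanishes on $V$. By
\ref{S:div}, there is exactly one $P_F\in L_0^2$ satisfying
\eqref{eq:full}.
\end{proof}

\begin{remark}[Uniformity in the data]
Taking $\lambda=1$ in \eqref{eq:scaling} shows that every axisymmetric
solution of \eqref{eq:weak} has its $H^1$ norm bounded in terms of
$\Omega$, $\nu$ and an upper bound for $\|a\|_{H^{1/2}}+\|f\|_{V'}$. The
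proof gives no explicit constant.
\end{remark}

\begin{remark}[Where the symmetry enters]
The reduction to two variables is used only in
Lemma~\ref{lem:interior}(b) and in Section~\ref{sec:flatten}. Its main
role is to provide curves on which the heads converge uniformly. Weak
convergence in $W^{1,3/2}$ does not give uniform convergence on surfaces
in $\R^3$, and we make no claim about spatial domains without symmetry.
\end{remark}

\end{document}
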